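\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\LC}{\mathbf{LCD}_c}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cpy}{\mathit{copy}}
\newcommand{\init}{\mathit{init}}

\title{Knowability in compact and connected spaces:\\
completeness and undecidability for continuous dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baltag and van Benthem gave a complete and decidable logic for continuous dependence between empirical variables on arbitrary state spaces. We determine how compactness and connectedness affect these results. Over compact Hausdorff spaces, two more axiom schemes give a complete logic, which is decidable but not primitive recursive. Over compact metric spaces, the logic is undecidable. With continuous real-valued variables, it is undecidable on each uncountable compact metric space, and it has no recursive axiomatization on any connected metric space with more than one point, such as $\RR^n$. We also show that the logic of topological independence is undecidable, which solves an open problem of Baltag and van Benthem.
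\end{abstract}

\section{Introduction and preview}

\paragraph{Dependence and measurement} A measurement never gives the exact value of a quantity. So a law by which $X$ determines $Y$ helps an observer only if good estimates of $X$ yield good estimates of $Y$, that is, only if the law is continuous. Baltag and van Benthem \cite{BB24} built their \emph{logic of continuous dependence} $\mathsf{LCD}$ on this idea, extending their logic of exact dependence \cite{BB21}. They proved it complete and decidable, for topological as well as for metric spaces of values.

\paragraph{The role of the environment} The models in that proof are trees of histories, with no constraint on their global shape. The state spaces of science are usually intervals, spheres, or closed bounded regions of $\RR^n$. The difference matters, and \cite{BB24} raises it twice. It observes that compactness turns weak forms of knowability into strong ones. It also asks for dependence versions of the McKinsey--Tarski theorem \cite{MT44}, by which $\mathsf{S4}$ is already complete for the real line. This paper asks what the logic of dependence is on compact and on connected spaces.

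\paragraph{Compactness: a complete logic} On compact Hausdorff spaces, the tube lemma and the closed graph theorem become valid principles of knowability. Our first theorem says that all other valid principles follow from these two and $\mathsf{LCD}$, and that validity is decidable. The difficulty is that compactifying a model adds limit states, which need witnesses, whose limits need witnesses in turn. We construct a space in which all these needs are met at once.

\paragraph{Metrizability: the loss of decidability} That space is not metrizable, and this cannot be repaired. In $\mathsf{LCD}$ one cannot tell metric spaces from arbitrary ones. Among compact spaces one can, by the Baire category theorem, and the difference suffices to make the logic undecidable.

\paragraph{Connectedness: the loss of axiomatizability} For real-valued variables on a connected state space, the valid formulas are not even recursively enumerable. Thus no recursive proof system is complete for continuous real quantities on $\RR$, on $\RR^n$, or on a sphere. The picture is as follows.

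\begin{center}
\begin{tabular}{ll}
\toprule
Models & Valid formulas\\
\midrule
all, or all metric \cite{BB24} & axiomatized, decidable\\
compact Hausdorff (Theorem \ref{compact}) & axiomatized, decidable, not primitive recursive\\
compact metric, or compact Euclidean (Theorem \ref{metric}) & undecidable\\
connected Euclidean (Theorem \ref{connected}) & not recursively enumerable\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Independence} It is asked in \cite[Section 5]{BB24} whether the logic of topological independence and dependence is decidable. Theorem \ref{indep} shows that it is not.

\paragraph{Earlier work} Exact dependence logic is closely tied to the guarded fragment \cite{BCK22}, and becomes undecidable with exact independence \cite{BB21,GP21}. With a single topology, connectedness costs only one axiom \cite{Sh99}, and decidability survives in much richer languages \cite{GF26}. Undecidability over Euclidean spaces is known for languages with a connectedness predicate \cite{KNPZ13}, which $\mathsf{LCD}$ lacks.

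We borrow several techniques. Well-quasi-orders and lossy channels were used for expanding products and dynamic topological logics in \cite{GKWZ06,KKWZ06}. Sequences of types are familiar from logics of perfect recall \cite{HMV04}, and trees with limit points from \cite{Kr13}. Restarting a lossy computation until it stops losing is an idea of \cite{AJ96,May03}. Our connectedness argument combines Post's encoding of derivations with the fibre product of \cite{Mi58}. The independence argument is a genericity construction in the style of Rasiowa and Sikorski.

\paragraph{Plan of this paper} Section 2 recalls the framework. Section 3 presents the logic of compact models, Section 4 the limitative results, and Section 5 the result on independence. Sections 6 and 7 give open problems and conclusions. The proofs for Sections 3 and 4 are in the Appendix.

\section{Basic framework: empirical variables}

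\subsection{Syntax and semantics}

We follow \cite{BB24}. The letters $X,Y,Z$ range over finite sets of variables, and we omit set brackets in subscripts. The language of $\mathsf{LCD}$ is
$$\varphi ::= P\vec x \mid \neg\varphi \mid \varphi\wedge\varphi \mid D_X\varphi \mid K_X\varphi \mid D_XY \mid K_XY .$$
We write $\hD_X$ and $\hK_X$ for the dual modalities, and $A$ for $D_\emptyset$.

\begin{defi}[\textbf{Models}] A \emph{model} consists of a set $S$ of states, a surjection $x:S\to\DD_x$ onto a $T_0$-space for each variable $x$, and a relation on values for each predicate. We put $X(s)=(x(s))_{x\in X}$, and give $\DD_X=X(S)$ the topology inherited from the product. A set of states is \emph{$X$-open} if it is the preimage of an open subset of $\DD_X$. We write $s=_Xt$ if $X(s)=X(t)$. Predicates and connectives are read as usual, and:
\begin{align*}
s\models D_X\varphi &\iff \varphi \text{ holds at every } t=_Xs;\\
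s\models K_X\varphi &\iff \varphi \text{ holds throughout some $X$-open set containing } s;\\
s\models D_XY &\iff t=_Xs \text{ implies } t=_Ys;\\
s\models K_XY &\iff Y=F\circ X \text{ on some $X$-open } O\ni s, \text{ with } F:X(O)\to\DD_Y \text{ continuous}.
\end{align*}
\end{defi}

If $V$ contains the variables of a formula, its truth at $s$ depends only on $V(s)$. So we may identify $S$ with the space $\DD_V$ when convenient.

\begin{defi}[\textbf{Special models}] A model is \emph{compact} if every $\DD_X$ is compact Hausdorff, and \emph{connected} if every $\DD_X$ is connected. It is \emph{metric} if every $\DD_x$ is a metric space, and \emph{Euclidean} if every $\DD_x$ is a subspace of $\RR$. A \emph{model on} a topological space $M$ is a Euclidean model with state set $M$ whose variables are continuous on $M$. We write $\Log(M)$ for the set of formulas valid in all models on $M$.
\end{defi}

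\subsection{The proof system $\mathbf{LCD}$}

The system $\mathbf{LCD}$ of \cite{BB24}, which is sound on all models, has propositional logic, $\mathsf{S5}$ for each $D_X$, and $\mathsf{S4}$ for each $K_X$. For $Q$ either $D$ or $K$ it has the following axioms.
\begin{center}
\begin{tabular}{ll}
(Inclusion) & $Q_XY$, for $Y\subseteq X$\\
(Additivity) & $Q_XY\wedge Q_XZ\to Q_X(Y\cup Z)$\\
(Transitivity) & $Q_XY\wedge Q_YZ\to Q_XZ$\\
(Introspection) & $Q_XY\to Q_XQ_XY$\\
(Transfer) & $Q_XY\to(Q_Y\varphi\to Q_X\varphi)$
\end{tabular}
\end{center}
It also has $Px_1\ldots x_n\to D_{\{x_1,\ldots,x_n\}}Px_1\ldots x_n$ (Determined Atoms), and the Connecting Axioms $K_X\varphi\to D_X\varphi$, \ $K_XY\to D_XY$, \ $A\varphi\to K_\emptyset\varphi$ and $D_\emptyset Y\to K_\emptyset Y$.

\section{The logic of compact dependence}

The system $\LC$ adds two schemes to $\mathbf{LCD}$.

\begin{center}
\begin{tabular}{ll}
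\toprule
\textbf{(I)} & \textbf{Axioms and rules of $\mathbf{LCD}$}\\[1mm]
\textbf{(II)} & \textbf{Axioms for compactness}\\
(Tube) & $D_XK_Y\varphi\to K_X\varphi$\\
(Closed Graph) & $K_XD_XY\to K_XY$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{What the axioms mean} Suppose that the exact value of $X$ guarantees that $\varphi$ can be verified by measuring $Y$. Then Tube says that $\varphi$ can be verified by measuring $X$. Closed Graph says that an exact dependence which can be known also carries approximate information. Both fail at the origin of the Euclidean model $\{(0,0)\}\cup\{(1/n,n):n\geq1\}$.

\begin{prop}\label{sound}
$\LC$ is sound on every model in which all projections $\pi:\DD_{X\cup Y}\to\DD_X$ are closed maps. In particular, it is sound on compact models.
\end{prop}

\begin{proof}
Let $F\subseteq\DD_{X\cup Y}$ be the closed set of values of the states where $K_Y\varphi$ fails. If $s\models D_XK_Y\varphi$, the complement of $\pi(F)$ is an open neighborhood of $X(s)$ over which $\varphi$ holds. If $s\models K_XD_XY$, then $\pi$ is injective over some open $O\ni X(s)$. Its restriction $\pi^{-1}(O)\to O$ is a closed bijection, so it has a continuous inverse.
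\end{proof}

\begin{thm}\label{compact}
The system $\LC$ is sound and complete for compact models. Its set of theorems is decidable. If there are at least three variables, this set is not primitive recursive.
\end{thm}

\begin{proof}
See Appendices \ref{quasi}--\ref{variables}, and \ref{cubes} for the lower bound.
\end{proof}

\begin{exam}[\textbf{Metrizability matters}]\label{duplicate}
Consider the formula
$$A\big(\hK_xPx\wedge\hK_x\neg Px\wedge\hD_x(K_yPx\vee K_y\neg Px)\big).$$
It says that measuring $x$ never settles $P$, although each value of $x$ occurs in a state where measuring $y$ does. It holds on the Alexandroff duplicate of $[0,1]$, a compact Hausdorff space in which each real has an isolated copy. Take $x$ to be the projection to $[0,1]$, $y$ the identity, and $P$ the rationals. In a compact metric model, however, open sets are $\sigma$-compact. The formula would then split $\DD_x$ into two $F_\sigma$ sets with empty interior, against Baire's theorem.
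\end{exam}

\section{Metric and Euclidean environments: the limits of axiomatization}

From now on there are at least three variables. Example \ref{duplicate} might suggest adding a Baire axiom to $\LC$ and proving decidability again. The next theorem rules this out.

\begin{thm}\label{metric}
Validity is undecidable on compact metric models, and on compact Euclidean models. Moreover, $\Log(M)$ is undecidable for every uncountable compact metric space $M$.
\end{thm}

\begin{proof}
See Appendices \ref{channels} and \ref{cubes}.
\end{proof}

The idea is that nested limits store a word, and compactness transports the word along a dependence. This simulates a machine with an unreliable queue. Baire's theorem then forbids certain cycles of the machine, and the existence of those cycles is undecidable.

\begin{thm}\label{connected}
The formulas valid on connected Euclidean models are not recursively enumerable, and neither are those valid on compact connected Euclidean models. Moreover, $\Log(M)$ is not recursively enumerable for any connected metric space $M$ with more than one point.
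\end{thm}

\begin{proof}
See Appendix \ref{groups}.
\end{proof}

Here the reason is that an interval has only two ends. Among five ways of leaving a given pair of real values, two must therefore end at the same pair. This lets a formula compare two computations. Both theorems use three variables and no dependence atoms. Neither concerns the class of all Euclidean models, whose state spaces may be arbitrary subsets of $\RR^n$.

\section{Epistemic independence}

Topological independence is defined in \cite{BB24} by
$$s\models Ig_XY \iff Y(O)=\DD_Y \text{ for every $X$-open } O\ni s .$$
Unlike exact independence, it does not force the state space to be a full product. It does force it to be dense in one, and this is enough.

\begin{thm}\label{indep}
The logic with predicates, the modalities $K_X$ and the atoms $Ig_XY$ is undecidable, already with three variables. This holds over all models, over metric models, and over Euclidean models. Hence so is its extension by dependence atoms.
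\end{thm}

\begin{proof}
Let $V=\{x,y,z\}$. Satisfiability is undecidable for first-order formulas built from atoms $Pxyz$ by $\neg$, $\wedge$, $\exists x$, $\exists y$, $\exists z$. This is the undecidability of $\mathsf{S5}^3$ \cite{Ma80,GKWZ03}. Translate such formulas by
\begin{gather*}
(Pxyz)^*=K_VPxyz,\qquad (\neg\psi)^*=K_V\neg\psi^*,\qquad (\psi\wedge\chi)^*=\psi^*\wedge\chi^*,\\
(\exists v\,\psi)^*=K_{V\setminus\{v\}}\hK_{V\setminus\{v\}}\psi^* .
\end{gather*}
Put $\iota=K_\emptyset(Ig_xy\wedge Ig_{xy}z)$. We show that $\varphi$ is satisfiable iff $\iota\wedge\varphi^*$ is. A satisfiable $\varphi$ has a model with domain $\NN$. On the discrete Euclidean model $\NN^3$, $\iota$ holds and $\varphi^*$ means $\varphi$.

Conversely, let $\iota\wedge\varphi^*$ hold at a state of any model. A \emph{box} is a product of non-empty open subsets of $\DD_x$, $\DD_y$, $\DD_z$. By $\iota$, every box contains a state. A box \emph{forces} $\psi$ if all its states satisfy $\psi^*$. Since each $\psi^*$ defines a $V$-open set, we have the following facts, and likewise for $\exists x$ and $\exists y$.
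\begin{enumerate}
\item Every box has a sub-box forcing $\psi$ or $\neg\psi$, and no box forces both.
\item If $O_1\times O_2\times O_3$ forces $\psi$, then $O_1\times O_2\times\DD_z$ forces $\exists z\,\psi$.
\item If $O_1\times O_2\times O_3$ forces $\exists z\,\psi$, then a sub-box of $O_1\times O_2\times\DD_z$ forces $\psi$.
\end{enumerate}
Attach to each $(v,n)\in V\times\NN$ an open set, initially $\DD_v$. Each $\vec n\in\NN^3$ then has a box. Shrink the box of $(0,0,0)$ so that it forces $\varphi$. Now go through all pairs $(\psi,\vec n)$ in order type $\omega$. Shrink the box of $\vec n$ so that it forces $\psi$ or $\neg\psi$. If it forces $\psi$, and $\psi$ is $\exists z\,\chi$, take an unused $m$ and use (3) to make the box of $(n_1,n_2,m)$ force $\chi$. Treat $\exists x$ and $\exists y$ in the same way.

Let $P$ hold of $\vec n$ iff the box of $\vec n$ eventually forces $Pxyz$. By induction, using (1), (2) and the chosen witnesses, every $\psi$ holds of $\vec n$ iff it is eventually forced there. So $\varphi$ holds of $(0,0,0)$.
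\end{proof}

\section{Directions for future work}

\paragraph{Axioms for Baire category} We have not determined whether the undecidable logic of compact metric models is axiomatizable.

\medskip
\noindent\textbf{Open problem} \, \emph{Are the formulas valid on compact metric models recursively enumerable?}

\paragraph{Local compactness, and fewer variables} Tube fails on locally compact models, so their logic needs a different analysis. Our reductions also leave the two-variable fragments open.

\section{Conclusion}

For the interior modality alone, the real line, the Cantor set and the class of all spaces have the same logic. Once variables can depend on each other, the shape of the state space decides what kind of reasoning is possible. Compactness is captured exactly by two classical theorems. Compactness with a metric makes the logic undecidable, and connectedness with real values puts it beyond every recursive proof system.

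\appendix

\section{Appendix: Proofs of Completeness, Decidability and Undecidability}

Fix a finite non-empty set $V$ containing the variables under discussion. Write $\Box$ for $K_V$ and $\Diamond$ for $\hK_V$. In the models we build, all other variables are constant. A \emph{subword} is a subsequence, not necessarily contiguous. A \emph{Stone space} is a compact Hausdorff space with a base of clopen sets.

\paragraph{Plan of the completeness proof} A consistent formula has a quasi-model, which is a set of words of types (\ref{quasi}). The words give a Stone space of states and a Stone space of edges between them (\ref{long}). From the edges we recover the variables (\ref{variables}).

\subsection{Quasi-models and their decidability}\label{quasi}

\begin{claim}\label{derived}
For $X,Y\subseteq V$, the following are theorems of $\LC$:
\begin{enumerate}
\item $K_X\varphi\leftrightarrow D_X\Box\varphi$, and $A\varphi\to\Box\varphi$;
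\item $K_XY\leftrightarrow K_XD_XY$, and $D_XY\leftrightarrow\bigwedge_{y\in Y}D_Xy$;
\item $D_X\Box\varphi\to\Box D_X\varphi$.
\end{enumerate}
\end{claim}

\begin{proof}
Inclusion and Transfer give $K_X\psi\to\Box\psi$, hence also $A\varphi\to\Box\varphi$. We also have $K_X\psi\to D_X\psi$. So $K_X\varphi$, which implies $K_XK_X\varphi$, implies both $D_X\Box\varphi$ and $\Box D_X\varphi$. With Tube this gives (1) and (3). The first half of (2) follows from Introspection, $K_XY\to D_XY$ and Closed Graph. The second follows from Inclusion, Additivity and Transitivity.
\end{proof}

By (1) and (2), we can effectively rewrite a given formula as an equivalent $\varphi_0$ built from atoms $P\vec x$ and $D_Xy$ by $\neg$, $\wedge$, $D_X$ and $\Box$. Let $\Phi$ consist of the subformulas of $\varphi_0$ and all atoms $D_Xy$ over $V$. For $U\subseteq V$, let $\Phi_U$ consist of the following members of $\Phi$: the atoms $P\vec x$ with variables in $U$; the formulas $D_X\psi$ and $D_Xy$ with $X\subseteq U$; and, if $U=V$, the formulas $\Box\psi$.

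\paragraph{Types, chains and ladders} A \emph{type} is a set $t\subseteq\Phi$ such that:
\begin{itemize}
\item membership in $t$ respects $\neg$ and $\wedge$;
\item if $D_X\psi\in t$ or $\Box\psi\in t$, then $\psi\in t$;
\item $\cl_t(X):=\{y:D_Xy\in t\}$ is a closure operator on $V$.
\end{itemize}
Write $t\sim_Ut'$ if $t\cap\Phi_U=t'\cap\Phi_U$. Note that $\sim_V$ is equality. A \emph{chain} is a non-empty word of types in which each $\Box\psi$ belonging to a letter belongs to all later letters. A \emph{link} is a triple $(t,U,t')$ with $t\sim_Ut'$ and $\cl_t(U)=U$. A \emph{ladder} from $t_0\ldots t_n$ to $t'_0\ldots t'_n$ is a word of links $(t_i,U_i,t'_i)$ with $U_0\supseteq\dots\supseteq U_n$.

\begin{defi}[\textbf{Quasi-models}] A \emph{quasi-model} is a set $L$ of chains, closed under non-empty subwords, that satisfies the following conditions. In (Q1) and (Q2), $w=t_0\ldots t_n$ ranges over $L$.
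\begin{description}
\item[(Q0)] There is $C\subseteq V$ such that $\cl_t(\emptyset)=C$ and $t\sim_Ct'$ for all letters $t,t'$ occurring in $L$.
\item[(Q1)] If $\Box\psi\in\Phi\setminus t_n$, then $wt\in L$ for some $t$ with $\psi\notin t$.
\item[(Q2)] If $D_X\psi\in\Phi\setminus t_n$, there is a ladder from $w$ to some $t'_0\ldots t'_n\in L$ with $X\subseteq U_n$ and $\psi\notin t'_n$.
\end{description}
It is a quasi-model \emph{for} $\varphi_0$ if one of its letters contains $\varphi_0$.
\end{defi}

\begin{lem}\label{canonical}
If $\varphi_0$ is $\LC$-consistent, it has a quasi-model.
\end{lem}

\begin{proof}
On maximal consistent sets of formulas over $V$, let $\leq$ be the canonical preorder for $\Box$, and $=_X$ the canonical equivalence relation for $D_X$. Each such set $u$ has a type $u\cap\Phi$, whose closure operator we write $\cl_u$. By Transfer, $u=_Xv$ implies $u=_Yv$ for all $Y\subseteq\cl_u(X)$. If $u=_Uv$, then $u$ and $v$ agree on $\Phi_U$. This follows from $\mathsf{S5}$, Introspection, Determined Atoms, and Claim \ref{derived}(1) with $X=V$. Moreover:
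\begin{equation}\label{pull}
\text{if } u\leq v=_Xv', \text{ then } u=_Xu'\leq v' \text{ for some } u'.
\end{equation}
Indeed, $\{\psi:D_X\psi\in u\}\cup\{\Diamond\chi:\chi\in v'\}$ is consistent. Otherwise $D_X\Box\neg\chi\in u$ for some $\chi\in v'$, and Claim \ref{derived}(3) gives $\neg\chi\in v'$.

Take an $=_\emptyset$-class with a member containing $\varphi_0$. It is closed under $\leq$ and each $=_X$. Let $L$ consist of the words of types of the sequences $u_0\leq\dots\leq u_n$ in this class. Only (Q2) needs an argument. Choose $u'_n=_Xu_n$ with $\psi\notin u'_n$, and put $U_n=\cl_{u_n}(X)$, so that $u_n=_{U_n}u'_n$. Given $u_i=_{U_i}u'_i$ with $i>0$, use (\ref{pull}) to find $u'_{i-1}$ with $u_{i-1}=_{U_i}u'_{i-1}\leq u'_i$. Put $U_{i-1}=\cl_{u_{i-1}}(U_i)$, and continue downwards. This yields the ladder.
\end{proof}

\begin{lem}\label{decide}
It is decidable whether $\varphi_0$ has a quasi-model.
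\end{lem}

\begin{proof}
Consider in turn each set of types satisfying (Q0). Let $L_0$ be the set of chains over it. Obtain $L_{k+1}$ from $L_k$ by deleting every word that has a non-empty subword at which (Q1) or (Q2) fails in $L_k$. Each $L_k$ is closed under non-empty subwords and contains every quasi-model over these types.

Each $L_k$ is effectively regular. Indeed, ladders form a regular language, and the step uses only Boolean operations, right quotients by a letter, images and preimages under letter-to-letter maps, and closure under superwords. By Higman's lemma \cite{Hi52}, every infinite sequence of words over a finite alphabet has a member that is a subword of a later one. So the $L_k$ cannot decrease strictly forever. Compute until $L_{k+1}=L_k$. This is the largest quasi-model over these types, and we inspect its letters.
\end{proof}

\subsection{Compact spaces of long words}\label{long}

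Let $B=\omega^{\leq\omega}$ be the set of finite and infinite sequences of natural numbers. Identify each sequence with its set of finite prefixes. Then $B$ is a closed subspace of $2^{\omega^{<\omega}}$, and the extensions of any finite sequence form a clopen set. Let $m(\mu,\nu)\leq\omega$ be the length of the longest common prefix of $\mu$ and $\nu$.

Let $\Sigma$ be finite, and let $N\subseteq\Sigma^+$ be closed under non-empty subwords. A \emph{long word} is a pair $(\nu,(a_i)_{i\leq|\nu|})$, with $\nu\in B$, such that all finite non-empty subsequences of $(a_i)$ lie in $N$. Its \emph{top} is $a_{|\nu|}$. Thus an infinite long word has a last letter $a_\omega$. We topologize the set $B(N)$ of long words by the injection
$$(\nu,(a_i))\longmapsto(\nu,g)\in B\times\Sigma^B,\qquad g(\mu)=a_{m(\mu,\nu)},$$
where $\Sigma^B$ is a product of discrete spaces. Letter-to-letter maps induce continuous maps between such spaces.

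\begin{claim}\label{space}
\begin{enumerate}
\item $B(N)$ is a Stone space.
\item Suppose that $a\in\Sigma'$ and $ab\in N$ imply $b\in\Sigma'$. Then the long words with top in $\Sigma'$ form an open set.
\item An infinite long word $(\nu,(a_i))$ is the limit of $(\nu|n,\,a_0\ldots a_{n-1}a_\omega)$ as $n\to\infty$.
\item If $(\nu,w)$ is a finite long word and $wa\in N$, then $(\nu,w)$ is the limit of $(\nu k,wa)$ as $k\to\infty$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) The set $\{\nu:m(\mu,\nu)<m(\mu',\nu)\}$ is clopen. It is empty if $\mu'$ is a prefix of $\mu$. Otherwise it consists of the extensions of the shortest prefix of $\mu'$ that is not a prefix of $\mu$. Now $(\nu,g)$ represents a long word iff:
\begin{itemize}
\item $g(\mu)=g(\mu')$ whenever $m(\mu,\nu)=m(\mu',\nu)$;
\item $g(\mu_1)\ldots g(\mu_k)\in N$ whenever $m(\mu_1,\nu)<\dots<m(\mu_k,\nu)$.
\end{itemize}
Each instance of these conditions is clopen, so $B(N)$ is closed in $B\times\Sigma^B$.

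(2) Let $(\nu,g)$ have top $a\in\Sigma'$, so that $g(\nu)=a$. Every member of its neighborhood $\{(\nu',g'):g'(\nu)=a\}$ has $a$ among its letters, and so has its top in $\Sigma'$.

(3) We have $\nu|n\to\nu$. The coordinate at $\nu$ is always $a_\omega$. The coordinate at $\mu\neq\nu$ is correct once $n>m(\mu,\nu)$.

(4) We have $\nu k\to\nu$. For each $\mu$, we have $m(\mu,\nu k)=m(\mu,\nu)$ for all but at most one $k$.
\end{proof}

\paragraph{States and edges} Let $L$ be a quasi-model for $\varphi_0$, and $L^\sharp$ the set of ladders between its members. Put $S=B(L)$ and $E=B(L^\sharp)$. The two sides of a ladder give continuous source and target maps $\alpha,\beta:E\to S$. Let $\tau(s)$ be the top of $s\in S$. Let $U(e)$ be the middle entry of the top of $e\in E$, so that $(\tau\alpha e,U(e),\tau\beta e)$ is a link. Put $E_X=\{e:X\subseteq U(e)\}$. An \emph{$X$-bit} is a continuous map $f:S\to\FF_2$ with $f(\alpha e)=f(\beta e)$ for all $e\in E_X$.

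\begin{claim}\label{system}
\begin{enumerate}
\item Each $E_X$ is closed.
\item For $\Box\psi\in\Phi$, the set $\{s:\Box\psi\in\tau(s)\}$ is the interior of $\{s:\psi\in\tau(s)\}$.
\item If $D_X\psi\in\Phi\setminus\tau(s)$, some $e\in E_X$ has $\alpha e=s$ and $\psi\notin\tau(\beta e)$.
\item If $D_Xy\notin\tau(s)$, some $e\in E_X$ has $\alpha e=s$ and $y\notin U(e)$.
\item If no $X$-bit separates $s$ from $s'$, then $\tau(s)\sim_X\tau(s')$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) The sets in a ladder decrease, so Claim \ref{space}(2) applies to the complement of $E_X$.

(2) The first set is open by Claim \ref{space}(2), and it is included in the second. Let $\Box\psi\notin\tau(s)$. If $s$ is finite, (Q1) and Claim \ref{space}(4) put $s$ in the closure of $\{s':\psi\notin\tau(s')\}$. If $s$ is infinite, it is a limit of finite points with the same top, so it lies in that closure too.

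(3) For finite $s$ this is (Q2). Let $s$ be infinite, over $\nu\in B$. Choose such edges $e_n$ for the finite approximations of $s$ in Claim \ref{space}(3). Pass to a subsequence on which their top is a fixed link $\ell$, and let $e$ be a cluster point of it. By continuity $\alpha e=s$, so $e$ lies over $\nu$. The coordinate of each $e_n$ at $\nu$ is $\ell$. Hence so is that of $e$, and this coordinate is the top of $e$.

(4) Let $t=\tau(s)$. Use the link $(t,\cl_t(X),t)$ at the top, and the links $(t_i,V,t_i)$ below it.

(5) The function recording whether $\nu$ extends a given finite sequence is an $X$-bit. So is the function recording whether $\psi\in g(\mu)$, for given $\mu\in B$ and $\psi\in\Phi_X$, since $X$ is included in the middle entry of every link of an edge in $E_X$. Thus $s$ and $s'$ lie over the same $\nu$. Taking $\mu=\nu$ shows that their tops agree on $\Phi_X$.
\end{proof}

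\subsection{Completeness wrt compact models: recovering the variables}\label{variables}

We want the value of $x$ to be the list of all $x$-bits. For this, the variables in $X$ must jointly determine every $X$-bit. We arrange that by iterating a version of the mod $2$ homology cover of a graph.

\begin{lem}\label{cover}
We can replace $S$ and $E$ by Stone spaces, with the same types and links occurring, so that Claim \ref{system} still holds and in addition:
\begin{enumerate}
\item[6.] for $X\neq\emptyset$, every $X$-bit is a sum of $x$-bits with $x\in X$;
\item[7.] if $y\notin U(e)$, some $y$-bit separates $\alpha e$ from $\beta e$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G=\FF_2^{\mathrm{Clop}(E)}$, with one coordinate for each clopen set $F\subseteq E$. Define the continuous map $\gamma:E\to G$ by $\gamma(e)(F)=1$ iff $e\in F$. Put $S'=S\times G$ and $E'=E\times G$, with
$$\alpha(e,g)=(\alpha e,g),\qquad \beta(e,g)=(\beta e,g+\gamma(e)).$$
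The maps $\tau$ and $U$ are read from the first coordinate. If $F$ misses $E_x$, then $(s,g)\mapsto g(F)$ is an $x$-bit on $S'$. If $e\notin E_y$, some clopen $F\ni e$ misses $E_y$. This gives (7) for $E'$.

Let $f$ be an $X$-bit on $S$. The clopen set $\{e:f(\alpha e)\neq f(\beta e)\}$ misses $\bigcap_{x\in X}E_x$. By compactness, it splits into disjoint clopen sets $F_x$, for $x\in X$, with $F_x\cap E_x=\emptyset$. The function $f(s)+\sum_{x\in X}g(F_x)$ is unchanged along every edge of $E'$, so it is an $x$-bit for every $x$. Hence on $S'$ the function $f$ is a sum of $x$-bits with $x\in X$.

Repeat this step $\omega$ times and take the inverse limit. The resulting spaces are $S\times\prod_nG_n$ and $E\times\prod_nG_n$. The source map is the identity on the new factors, and the projection to $S$ is continuous and open. So Claim \ref{system} and (7) persist. A continuous map to $\FF_2$ depends on finitely many factors. Edges project onto edges, so every $X$-bit of the limit comes from an $X$-bit at a finite stage. It is decomposed at the next stage, which proves (6).
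\end{proof}

\paragraph{The model} Take $S$ as in Lemma \ref{cover}, and $C$ as in (Q0). The variables in $C$ are constant. For $x\in V\setminus C$, let $x(s)$ be the tuple of the values of all $x$-bits at $s$, with the product topology. Tag the ranges so that they are disjoint. All variables are continuous on $S$, so the model is compact.

Since $C\subseteq U(e)$ for all $e$, the $X$-bits are the $(X\setminus C)$-bits. By (6), if $X\not\subseteq C$, then $s=_Xs'$ iff no $X$-bit separates $s$ from $s'$. Using (5), or (Q0) when $X\subseteq C$, we get for all $X$:
\begin{equation}\label{agree}
s=_Xs' \text{ implies } \tau(s)\sim_X\tau(s'), \qquad\qquad e\in E_X \text{ implies } \alpha e=_X\beta e.
\end{equation}
Interpret $P$ as the set of all tuples $(x_1(s),\ldots,x_n(s))$ with $Px_1\ldots x_n\in\tau(s)$.

\begin{lem}[Truth Lemma]\label{truth}
For $\psi\in\Phi$, we have $s\models\psi$ iff $\psi\in\tau(s)$.
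\end{lem}

\begin{proof}
We use induction on $\psi$. The Boolean cases are immediate. Predicate atoms follow from (\ref{agree}) and the tags. The case $D_X\psi$ follows from (\ref{agree}) and Claim \ref{system}(3).

\emph{The case $\Box\psi$.} By Claim \ref{system}(2), $O=\{s:\Box\psi\in\tau(s)\}$ is the interior in $S$ of the truth set of $\psi$. By (\ref{agree}) it is a union of $=_V$-classes. The map $S\to\DD_V$ is closed, so $O$ is $V$-open. Every $V$-open set is open in $S$, so $O$ is also the $V$-interior of that truth set.

\emph{The case $D_Xy$.} If $D_Xy\notin\tau(s)$, use Claim \ref{system}(4) and Lemma \ref{cover}(7), noting that $y\notin C$. Now let $D_Xy\in\tau(s)$. We may assume $y\notin C$, and then $X\not\subseteq C$. Let $H$ be the $=_X$-class of $s$, and $f$ a $y$-bit. We must show that $f$ is constant on $H$.

By (\ref{agree}), all types on $H$ contain $D_Xy$. The middle entry of a link is closed, so every $e\in E_X$ with source in $H$ lies in $E_y$. Therefore the compact set
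$$F=\{\alpha e: e\in E_X,\ f(\alpha e)\neq f(\beta e)\}$$
misses $H$. Each point of $F$ is separated from $s$ by an $X$-bit. By compactness, a finite product gives an $X$-bit $h$ that is $1$ on $H$ and $0$ on $F$. Along an edge in $E_X$, either $h$ is $0$ at both ends, or $h$ is $1$ at both ends and $f$ is unchanged. So $hf$ is an $X$-bit. It is therefore constant on $H$, where it equals $f$.
\end{proof}

By Proposition \ref{sound} and Lemmas \ref{canonical} and \ref{truth}, three conditions on $\varphi_0$ are equivalent: having a compact model, being consistent, and having a quasi-model. With Lemma \ref{decide}, this proves completeness and decidability in Theorem \ref{compact}.

\subsection{Channel machines in compact models}\label{channels}

A \emph{channel machine} has finitely many control states, and finitely many instructions $(q,!a,r)$ and $(q,?a,r)$, with $a$ in a finite alphabet. It starts in $(q_0,\varepsilon)$, where $\varepsilon$ is the empty word. A write instruction takes $(q,w)$ to $(r,wa)$. A read instruction takes $(q,uav)$ to $(r,v)$, where $a$ does not occur in $u$. The letters of $u$ are \emph{lost}.

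A machine is \emph{normal} if its control states are divided into \emph{$y$-states} and \emph{$z$-states}, every instruction changes side, and no reachable channel word has two equal adjacent letters. We can make any machine normal. Give each letter $a$ a twin $\bar a$, and replace $!a$ by $!a\,!\bar a$ and $?a$ by $?a\,?\bar a$, with a new intermediate state for each instruction.

\begin{lem}\label{machine}
From a deterministic Turing machine $T$, started on a blank one-way infinite tape, we can compute a normal channel machine, some of whose letters are called red, with the following properties.
\begin{enumerate}
\item If $T$ accepts, there is a reachable cycle of configurations on which the channel sometimes begins with a red letter and sometimes with a non-red one.
\item If $T$ rejects, some $N$ bounds, in all runs, both the channel length and the number of changes between red and non-red in the sequence of written letters.
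\end{enumerate}
The first letter written is not red.
\end{lem}

\begin{proof}
We may ignore normality, giving twins the same color. We assume that $T$ never moves off its tape. A word of length $n$ encodes $n$ tape cells, with head and state, and one clock bit for each cell. Let $\init_n$ be the initial configuration on $n$ cells with clock $10^{n-1}$. There are three kinds of \emph{pass}.
\begin{itemize}
\item \emph{Step} applies to a non-halting configuration with a clock bit $0$, whose next move stays inside the word. It makes the move and changes the first $0$ to $1$.
\item \emph{Grow} turns a word of length $n$ with clock $1^n$ into $\init_{n+1}$.
\item \emph{Restart} turns a word of length $n$ containing the accepting state into $\init_n$.
\end{itemize}
A nondeterministic finite control performs each pass. It reads at least one letter, writes one letter for each letter read, and guesses where the input ends. Grow writes one more letter on completion. A pass is completed only if the letters actually read satisfy its condition and the output is as specified.

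The machine writes $\init_1$ as output $0$, and then performs passes. The letters of output $k$ are tagged with the parity of $k$, and pass $k$ reads only letters of the other parity. From the first Restart on, Grow is forbidden and the letters written with odd tag are red. By induction, the channel after pass $k$ is a suffix of output $k-1$ followed by output $k$. So each pass acts on a non-empty subword of the preceding output.

Suppose $T$ accepts after $m$ steps. A run without losses grows to $\init_{m+1}$, and then repeats $m$ Steps and a Restart forever. This gives (1).

Suppose $T$ rejects after $m$ steps. The first output longer than $m+2$ would come from applying Grow to a word of length $m+2$. All outputs since the last Grow would then have length $m+2$, so no letter of them was lost. Thus $m+1$ correct Steps were made from $\init_{m+2}$, which is impossible. So the channel is bounded. Each Step lowers the number of clock bits $0$. Between successive Restarts a letter must be lost, since otherwise $T$ would accept. Once Grow is forbidden, the number of further passes is therefore bounded. This gives (2).
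\end{proof}

\paragraph{The formulas} Fix a normal machine and let $V=\{x,y,z\}$. Put $X_q=\{x,y\}$ for a $y$-state $q$, and $X_q=\{x,z\}$ for a $z$-state. We use the following atoms, with distinct predicate symbols:
\begin{itemize}
\item $C_q$, in the variables $X_q$, for each control state $q$;
\item $R_e$ for each instruction $e$, and $J$, all in the variables $x,y,z$;
\item $P$, in $x$ alone;
\item for each letter $a$, one atom in $y$ alone and one in $z$ alone.
\end{itemize}
We write $a_q$ for the atom of $a$ on the side of $q$. For $e$ going from $q$ to $r$, put $\cpy_e=\bigwedge_b(b_q\to b_r)$. Let $\chi$ be the conjunction of all instances of the following.
\begin{description}
\item[(C1)] $\hK_{X_q}C_q\to C_q$; \quad $\Diamond R_e\to R_e$; \quad $\neg(a_q\wedge b_q)$ for $a\neq b$.
\item[(C2)] For $e=(q,!a,r)$: \quad $C_q\to\hD_{X_q}R_e$; \quad $R_e\to\cpy_e\wedge\hK_{X_r}(C_r\wedge a_r)$.
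\item[(C3)] For $e=(q,?a,r)$: \quad $C_q\wedge a_q\to K_{X_q}(C_q\to\hD_{X_q}R_e)$; \quad $R_e\to C_r$;
$$R_e\wedge a_q\to\Box\big(R_e\wedge\neg a_q\to\Box(R_e\to\cpy_e)\big).$$
\end{description}
Let $\rho$ be the conjunction of all instances of the following.
\begin{description}
\item[(C4)] $C_q\wedge a_q\to P$ if $a$ is red, and $C_q\wedge a_q\to\neg P$ if it is not.
\item[(C5)] $\Diamond J\to J$; \quad $C_q\to\hD_x\big(J\wedge(\Box(J\to P)\vee\Box(J\to\neg P))\big)$.
\end{description}
For the machine of Lemma \ref{machine}, put $\theta_T=C_{q_0}\wedge A\chi\wedge A\rho$.

\paragraph{Words as nested limits} Take a compact model, with $S=\DD_V$, and identify formulas with their truth sets. For closed $F\subseteq S$, define closed subsets of $F$ by
$$[\varepsilon]_qF=F,\qquad [aw]_qF=Cl\big(a_q\cap[w]_qF\big).$$
The same definition makes sense in $\DD_{X_q}$. Two facts follow by induction on $w$.
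\begin{description}
\item[Projection.] $X_q([w]_qF)=[w]_qX_q(F)$, since continuous maps between compact Hausdorff spaces commute with closure. So $x([w]_qF)$ depends only on $X_q(F)$, and monotonically.
\item[Locality.] Let $O$ be open, $O\cap F\subseteq F'$, and $O\cap F\cap b_q\subseteq b_r$ for all letters $b$. Then $O\cap[w]_qF\subseteq[w]_rF'$. This uses $O\cap Cl(Q)\subseteq Cl(O\cap Q)$. For $q=r$ it also holds in $\DD_{X_q}$.
\end{description}
Define the compact set $H(q,w)=x([w]_qC_q)\subseteq\DD_x$.

\begin{claim}\label{simulate}
If $A\chi$ holds in a compact model, then $H(c)\subseteq H(c')$ for every step from a reachable configuration $c$ to $c'$.
\end{claim}

\begin{proof}
For $e=(q,!a,r)$, (C2) gives $X_q(C_q)\subseteq X_q(R_e)$ and $X_r(R_e)\subseteq X_r([a]_rC_r)$. By Projection and $\cpy_e$,
$$H(q,w)\subseteq x([w]_qR_e)\subseteq x([w]_rR_e)\subseteq x([w]_r[a]_rC_r)=H(r,wa).$$

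For $e=(q,?a,r)$, consider a step from $(q,uav)$ to $(r,v)$. We have $[uav]_qC_q\subseteq[av]_qC_q$, and $H(r,v)$ is closed. So it suffices to show $x(s_0)\in H(r,v)$ for $s_0\in a_q\cap[v]_qC_q$. By (C3), $X_q(C_q)$ is included in $X_q(R_e)$ near $X_q(s_0)$. Locality and Projection give $s\in[v]_qR_e$ with $s=_{X_q}s_0$. In particular $s\models R_e\wedge a_q$.

We claim that $s\in[v]_rR_e$. This is trivial if $v$ is empty. Otherwise $v=bv'$, with $b\neq a$ by normality, and $s$ is in the closure of $b_q\cap[v']_qR_e$. By (C1) and (C3), the points of this set near $s$ satisfy $\Box(R_e\to\cpy_e)$. By Locality they lie in the closed set $[v]_rR_e$, and so does $s$. Since $R_e\subseteq C_r$, we get $x(s_0)=x(s)\in H(r,v)$.
\end{proof}

\begin{lem}\label{accept}
If $T$ accepts, $\theta_T$ has no compact metric model.
\end{lem}

\begin{proof}
In such a model $H(q_0,\varepsilon)\neq\emptyset$. By Claim \ref{simulate}, $H(c)$ is one and the same non-empty set $H$ for all $c$ on the cycle of Lemma \ref{machine}(1). Now $H(q,aw)$ is the closure of $x(a_q\cap[w]_qC_q)$. So by (C4), both $P$ and its complement are dense in $H$.

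The two sets $J\wedge\Box(J\to P)$ and $J\wedge\Box(J\to\neg P)$ are open in the compact metric space $J$. Each is therefore a countable union of compact sets. By (C5), the $x$-images of these compact sets cover $H$, and $P$ has a constant truth value on each image. By Baire's theorem, one image contains a non-empty open subset of $H$. This contradicts density.
\end{proof}

\subsection{Euclidean models for channel machines}\label{cubes}

\begin{lem}\label{reject}
If $T$ rejects, there are a countable compact set $S\subseteq\RR^3$ and an interpretation of the predicates that satisfies $\theta_T$ on every state space $S'$ with $S\subseteq S'\subseteq\RR^3$.
\end{lem}

\begin{proof}
\emph{Levels.} The \emph{level} of a written letter is the number of color changes up to and including that letter. So a letter is red iff its level is odd. Enrich configurations by recording the level of each letter in the channel, and the number of changes so far. By Lemma \ref{machine}(2), there are finitely many reachable enriched configurations $c$, and all levels are at most $N$.

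Let $k(c)$ be the level of the first letter in the channel of $c$, or the number of changes so far if the channel is empty. Let $I_c$ be the ordered set consisting of \emph{blanks} of levels $0,\ldots,k(c)$, followed by the channel positions. Levels do not decrease along $I_c$. A step from $c$ to $c'$ has $k(c)\leq k(c')$, and gives a level-preserving map $f:I_c\to I_{c'}$. It fixes blanks and surviving positions, and sends each removed position to the blank of its level.

\emph{Cubes.} Put $\Omega=\{0\}\cup\{1/n:n\geq1\}$. Any map $f:I\to I'$ of finite sets gives a continuous map $f_*:\Omega^I\to\Omega^{I'}$, by
$$(f_*\lambda)(j)=\max\{\lambda(i):f(i)=j\},\qquad \max\emptyset=0 .$$
This respects composition. Call $\Omega^{I_c}$ the \emph{cube} of $c$. The level function gives a map $\xi_c$ from this cube to $\Omega^{\{0,\ldots,N\}}$, and $\xi_{c'}\circ f_*=\xi_c$ for each step.

The variable $x$ ranges over $\Omega^{\{0,\ldots,N\}}$. The variable $y$ ranges over the disjoint sum of the cubes for $y$-states and isolated points $\bullet,\bullet_0,\ldots,\bullet_{N+1}$. The range of $z$ is defined likewise. These are countable compact metric spaces, so we can embed them in $\RR$. The set $S$ consists of the following states, with the last two coordinates exchanged when $c$ is on the $z$-side:
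\begin{itemize}
\item $(\xi_c\lambda,\lambda,\bullet)$, for $\lambda$ in the cube of $c$;
\item $(\xi_c\lambda,\lambda,f_*\lambda)$, for each step from $c$ and $\lambda$ in the cube of $c$;
\item $(\xi,\bullet_k,\bullet_k)$, for $0\leq k\leq N+1$ and $\xi$ vanishing at all levels $\geq k$.
\end{itemize}

\emph{Predicates.} Let $C_q$ consist of the pairs $(\xi_c\lambda,\lambda)$ where $c$ has control state $q$. Let $R_e$ consist of the states of the second kind for steps by $e$, and $J$ of the states of the third kind. A cube point has letter $a$ if its last non-zero coordinate is a channel position holding $a$. Let $P$ hold of $\xi$ if $\xi$ has a last non-zero coordinate and it is odd.

\emph{Verification.} The sets $C_q$, $R_e$ and $J$ are compact. Each is a finite disjoint union of relatively clopen pieces, indexed by $c$ or $k$. Conditions (C1) and (C4) follow at once.

For (C2), a write is always enabled, so $R_e$ covers every cube for $q$. The map $f_*$ pads by zeros and so preserves letters. Setting the new last coordinate to $1/n$ approximates $f_*\lambda$ by points with letter $a$.

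For (C3), if a point of a cube has letter $a$, the read is enabled and $R_e$ covers that whole cube. Near such a point, the last non-zero coordinate is at or after the first $a$ in the channel. For nearby points without letter $a$, it is strictly after. This is an open condition, and under it $f_*$ preserves letters.

For (C5), given $\xi$, take the least $k$ for which $(\xi,\bullet_k,\bullet_k)\in J$. Then $P$ is constant near this state within $J$.

These checks use only witnesses in $S$ and neighborhoods relative to $C_q$, $R_e$ or $J$. They therefore remain valid in $S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Let $M$ be an uncountable compact metric space, and suppose $T$ rejects. Then $M$ contains a Cantor set, which maps continuously onto the set $S$ of Lemma \ref{reject}. By Tietze's theorem this map extends to a continuous map $M\to\RR^3$. So $\theta_T$ is satisfiable in a model on $M$, which is compact and Euclidean. If $T$ accepts, $\theta_T$ has no compact metric model, by Lemma \ref{accept}. No recursive set separates the accepting from the rejecting Turing machines. So satisfiability is undecidable in each of the stated classes.
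\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{compact}]
Reachability of a control state $q_f$ in a lossy machine with one channel is not primitive recursive \cite{Sc02}. Postponing losses until reads, as we do, does not affect this problem, and neither does normalization. We show that $q_f$ is unreachable iff $C_{q_0}\wedge A\chi\wedge A\neg C_{q_f}$ has a compact model. One direction is Claim \ref{simulate}.

Suppose $q_f$ is unreachable. Repeat the construction of Lemma \ref{reject} with all levels $0$, with $x$ constant, and without $J$. This time use a separate cube, and a separate point $\bullet$, for each finite run, and take topological sums. The same verification shows that the formula holds. Each cube and each point $\bullet$ is clopen, and its preimage is a finite union of compact pieces. So all projections $\DD_{X\cup Y}\to\DD_X$ are closed; for $X\subseteq\{x\}$ the target is a point. By Proposition \ref{sound} the formula is consistent. By completeness it has a compact model.
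\end{proof}

\subsection{Connected models and the word problem}\label{groups}

There is a finitely presented torsion-free group $G$ with undecidable word problem. Boone's group, as treated in \cite{Br63}, is one, being an iterated HNN extension of a free group. Include the words $aa^{-1}$ and $a^{-1}a$ among its relators. Then a word equals $1$ in $G$ iff it can be made empty by inserting and deleting relators. Given a non-empty word $w$, we construct a formula $\eta_w$ over $V=\{x,y,z\}$.

\paragraph{Two graphs} We view a finite simple graph as a finite topological space whose points are its vertices and edges. Each edge is an open point. The least neighborhood of a vertex is its \emph{star}, consisting of the vertex and its incident edges.

The graph $\Gamma$ has a vertex $o$, an edge from $o$ to a leaf $*$, and a circuit of length three at $o$ for each generator $a$. Label the first edge of that circuit by $a$, and all other edges by $1$. Reversing an edge inverts its label $\lambda(e)\in G$. Each word thus spells a closed walk at $o$.

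The graph $W$ is a union of five branches $W_1,\ldots,W_5$, which share only a vertex $*$. It comes with two maps $p,q:W\to\Gamma$, each sending an edge to an edge or collapsing it to a vertex. The branch $W_i$ consists of the following parts.
\begin{itemize}
\item A path from $*$ to a vertex $t_i$. Both maps send its first edge to the edge from $*$ to $o$. On the rest, $p$ spells $w^i$ and $q$ stays at $o$.
\item A circuit at $t_i$ for each pair $(a,a)$, $(r,\varepsilon)$, $(\varepsilon,r)$, with $a$ a generator and $r$ a relator. On it, $p$ spells the first word and $q$ the second. For the empty word, the map stays at $o$.
\end{itemize}
Note that $p^{-1}(*)=q^{-1}(*)=\{*\}$.

\paragraph{The formula} We use predicates to describe three colorings
$$c:\DD_x\to\Gamma,\qquad d:\DD_y\to\Gamma,\qquad \kappa:\DD_V\to W.$$
The formula $\eta_w$ says, under $A$, that each point has exactly one color, that $p\circ\kappa=c\circ x$ and $q\circ\kappa=d\circ y$, and that the colorings are continuous. Continuity of $c$ is expressed by saying that each color implies $K_x$ of the disjunction of the colors in its least neighborhood. For $d$ and $\kappa$ we use $K_y$ and $K_V$. Finally, $\eta_w$ has the five conjuncts $\hD_{xy}(\kappa=t_i)$.

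\begin{lem}\label{trivial}
If $w=1$ in $G$, then $\eta_w$ is satisfiable on a union of five polygonal arcs in $\RR^3$ with a common endpoint.
\end{lem}

\begin{proof}
Let $w=u_0,u_1,\ldots,u_n=\varepsilon$ be a derivation, each step inserting or deleting one relator. List each $u_j$ five times in succession, obtaining blocks $b_1,\ldots,b_N$. Let $b$ be their concatenation. For $1\leq i\leq5$ we have the identities of words
$$b=w^i\,b_{i+1}\cdots b_N=b_1\cdots b_{N-i}.$$
The blocks $b_{j+i}$ and $b_j$ are equal or differ by one relator.

Let $\sigma$ be the walk in $\Gamma$ that goes from $*$ to $o$ and then spells $b$, and let $\ell$ be its length. By the identities above, there is a walk in $W_i$ from $*$ to $t_i$ whose images under $p$ and $q$ are both $\sigma$, once collapsed edges are omitted. Counting the steps made by the two images gives a monotone polygonal path from $(0,0)$ to $(\ell,\ell)$. Along it $x+y$ increases strictly. Lift it to $\RR^3$ by $z=i(x+y)$. The five resulting arcs meet only at the origin.

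Color the $i$-th arc by its walk in $W_i$, and color $\DD_x=\DD_y=[0,\ell]$ by $\sigma$. The points between steps receive vertices, and the open segments receive edges. Then $\eta_w$ holds at the states over $(\ell,\ell)$.
\end{proof}

\begin{lem}\label{holonomy}
If $\eta_w$ is satisfiable in a connected Euclidean model, then $w=1$ in $G$.
\end{lem}

\begin{proof}
Take $S=\DD_V$. The sets $\DD_x$ and $\DD_y$ are intervals. There are locally constant functions $h_v:c^{-1}(\mathrm{star}(v))\to G$, for the vertices $v$ of $\Gamma$, such that
$$h_{v'}=h_v\,\lambda(e)\quad\text{on } c^{-1}(e),\ \text{for each edge $e$ from $v$ to $v'$}.$$
To see this, glue the spaces $c^{-1}(\mathrm{star}(v))\times G$ by these rules. No point lies in three stars, so the result is a covering space of $\DD_x$. A covering of an interval has a section, which gives the $h_v$. Choose functions $k_v$ for $d$ in the same way.

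Give collapsed edges the label $1$. Assign elements $m_i(u)\in G$ to the vertices of $W_i$ so that $m_i(t_i)=1$ and
$$m_i(u)=\lambda(pe)\,m_i(u')\,\lambda(qe)^{-1}\quad\text{for each edge $e$ from $u$ to $u'$}.$$
This is possible because the two words on each circuit are equal in $G$. It gives $m_i(*)=w^i$. On the closed set $S_i=\kappa^{-1}(W_i)$, put
$$\delta_i(s)=h_{pu}(x(s))\;m_i(u)\;k_{qu}(y(s))^{-1},\qquad\text{where }\kappa(s)\in\mathrm{star}(u).$$
If $\kappa(s)$ is an edge, its two endpoints give the same value. So $\delta_i$ is well defined and locally constant on $S_i$.

The formula gives states $s_1,\ldots,s_5$ with $\kappa(s_i)=t_i$ and common values $x_0,y_0$ for $x,y$. Thus $\delta_i(s_i)=h_o(x_0)k_o(y_0)^{-1}$ is an element $g$ that does not depend on $i$. Let $I$ be the component of $x_0$ in the open set $\DD_x\setminus c^{-1}(*)$, and $I'$ the component of $y_0$ in $\DD_y\setminus d^{-1}(*)$. These are relatively open intervals. The set
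$$O_i=\{s:\kappa(s)\in W_i\setminus\{*\},\ x(s)\in I,\ y(s)\in I',\ \delta_i(s)=g\}$$
is open, contains $s_i$, and misses the other $s_j$. Since $S$ is connected, there is $s'_i\in Cl(O_i)\setminus O_i$.

We have $s'_i\in S_i$ and $\delta_i(s'_i)=g$. If $\kappa(s'_i)\neq*$, then neither $x(s'_i)$ nor $y(s'_i)$ has color $*$. As they lie in the closures of $I$ and $I'$, they would lie in $I$ and $I'$, putting $s'_i$ in $O_i$. So $\kappa(s'_i)=*$, and $x(s'_i)$ and $y(s'_i)$ are endpoints of $I$ and $I'$.

There are at most four such pairs of endpoints. Hence two indices $i\neq j$ give the same pair $(x_1,y_1)$, and
$$h_*(x_1)\,w^i\,k_*(y_1)^{-1}=g=h_*(x_1)\,w^j\,k_*(y_1)^{-1}.$$
So $w^{i-j}=1$. Since $G$ is torsion-free, $w=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
The model of Lemma \ref{trivial} is compact and connected, and it is a continuous image of $[0,1]$. A connected metric space $M$ with distinct points $a,b$ maps continuously onto $[0,1]$, by $s\mapsto\min\{1,\mathrm{dist}(s,a)/\mathrm{dist}(a,b)\}$. So that model pulls back to a model on $M$. All models on $M$ are connected and Euclidean. By Lemmas \ref{trivial} and \ref{holonomy}, in each of the stated classes, $\neg\eta_w$ is valid iff $w\neq1$ in $G$. The word problem of $G$ is recursively enumerable and undecidable, so its complement is not recursively enumerable.
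\end{proof}

\end{document}
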